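\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sW}{\mathscr{W}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{teor}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Special line bundles on ribbons]{Special line bundles on ribbons and the Brill--Noether theorem}
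\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ribbons, Brill--Noether Theory, Petri Map, Generalized Line Bundles, Clifford Index}
\subjclass[2020]{14H51; 14M12}

\begin{abstract}
In this paper, we prove the Brill--Noether and Gieseker--Petri theorems for ribbons, i.e.\ double structures on the projective line, in characteristic zero. On a general ribbon of genus $g$, a Brill--Noether locus of line bundles is non-empty exactly when its expected dimension $\rho$ is non-negative, and then it has dimension $\rho$ and the expected singularities. Line bundles on a ribbon have even degree; in odd degree we obtain the same statement for generalized line bundles of index one. We show also that $h^0h^1\le g$ for every line bundle on every ribbon of maximal Clifford index. This solves the Brill--Noether problem for ribbons, which was taken up in \cite{C}.
\end{abstract}

\maketitle

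\section*{Introduction}
The subject of this paper is the Brill--Noether theory of the simplest non-reduced curves, the ribbons supported on $\bP^1$. We determine which special line bundles exist on a general ribbon, together with the dimension and the singularities of the loci that parametrize them. The answer turns out to be the same as for a general smooth curve.

\subsection*{Ribbons and their linear series}
Precise definitions are recalled in Section \ref{SecGen}.

A ribbon is a scheme $X$ whose reduced subscheme is $\bP^1$ and whose nilradical has square zero and is a line bundle on $\bP^1$. Ribbons are limits of canonical curves approaching the hyperelliptic locus (cf.\ \cite{F}). Bayer and Eisenbud \cite{BE} developed their basic theory with a view to Green's conjecture, and the analogue of that conjecture for ribbons was proved by Deopurkar \cite{D} and, in a different way, by Raicu and Sam \cite{RS}. Eisenbud and Green \cite{EG} described the generalized line bundles on a ribbon and related them to its Clifford index. Their moduli were studied by Chen and Kass \cite{CK}.

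On a general smooth curve of genus $g$, the line bundles of degree $d$ with at least $r+1$ independent sections form a locus $W^r_d$ which, for $g-d+r\ge1$, is non-empty exactly when
\[
\rho=g-(r+1)(g-d+r)
\]
is non-negative. It then has dimension $\rho$ and is smooth away from $W^{r+1}_d$. These are theorems of Kempf, Kleiman--Laksov, Griffiths--Harris and Gieseker (see \cite[Chapter V]{ACGH}). D.~Chen \cite{C} described the corresponding loci of a ribbon by explicit determinantal equations and considered the Brill--Noether problem for them, with partial results. To our knowledge, the problem for arbitrary $r$ has remained open.

It does not follow from the classical case. Ribbons are specializations of smooth curves, so semicontinuity gives no upper bound for their linear series. Moreover, the components of the Picard scheme of a ribbon are affine spaces, so the usual existence proof by intersection theory does not apply. Compactifying does not remove these difficulties, because the Brill--Noether theorem is false for arbitrary generalized line bundles (see Remark \ref{Rmk:glb}).

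\subsection*{Plan of the paper and main results}
We work over an algebraically closed field $\bK$ of characteristic zero. Section \ref{SecGen} collects the known facts that we need and expresses the cohomology of a line bundle through a first order differential operator.

Section \ref{SecPetri} is about the Petri map $\mu_0$ of a line bundle and the Gaussian map $\mu_1$, which is defined on the kernel of $\mu_0$. The Clifford index of a ribbon of genus $g$ is at most $\lfloor (g-1)/2\rfloor$. When it is close to this value, we prove the following (Theorem \ref{Thm:inj}).

\begin{teor}\label{TeorA}
Let $X$ be a ribbon of genus $g$ and Clifford index $c$, with $2c\ge g-4$. Then $\mu_1$ is injective for every line bundle on $X$.
\end{teor}

The use of $\mu_1$ goes back to Arbarello and Cornalba \cite{AC}. The model for the proof is Lazarsfeld's argument for curves on K3 surfaces \cite{L} (see also \cite{P}), where an element of $\ker\mu_1$ produces an endomorphism of a vector bundle. Ribbons lie on the K3 carpets of \cite{BE}, but the hyperplane sections of a carpet can be reducible, so Lazarsfeld's way of excluding such an endomorphism is not available. We work directly on $\bP^1$ and obtain instead a subbundle of a trivial bundle which is stable under differentiation.

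Section \ref{SecMax} gives an explicit condition which excludes linear series with $\rho<0$ (Theorem \ref{Thm:max}).

\begin{teor}\label{TeorB}
Let $X$ be any ribbon of genus $g$ and Clifford index $\lfloor (g-1)/2\rfloor$. Then $h^0(\sM)\,h^1(\sM)\le g$ for every line bundle $\sM$ on $X$.
\end{teor}

Section \ref{SecLoci} treats the loci $W^r_d(X)$. They consist of line bundles if $d$ is even and of generalized line bundles of index one if $d$ is odd. Theorems \ref{Thm:local} and \ref{Thm:exist} combine into our main result.

\begin{teor}\label{TeorC}
Let $X$ be a general ribbon of genus $g\ge3$, and let $r\ge0$ and $g-d+r\ge1$.
\begin{enumerate}
\item $W^r_d(X)$ is non-empty if and only if $\rho\ge0$.
\item In that case it has pure dimension $\rho$ and its singular locus is $W^{r+1}_d(X)$.
\item The Petri map $H^0(\sM)\otimes H^0(\omega_X\otimes\sM^{-1})\to H^0(\omega_X)$ is injective for every line bundle $\sM$ on $X$.
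\end{enumerate}
\end{teor}

The existence statement is proved with Wronskians of pairs of polynomials. All the proofs use that the reduced curve is rational, and we make no claim about double structures on curves of positive genus.

\section{Generalities on line bundles on ribbons}\label{SecGen}
Here we fix the notation and recall some results from \cite{BE}, \cite{EG} and \cite{C}.

\subsection{Ribbons}
Let $x$ be the coordinate on $\bP^1$, and put $U_0=\bP^1\setminus\{\infty\}$ and $U_1=\bP^1\setminus\{0\}$. An index $a$ in a formula stands for either $0$ or $1$. A prime denotes $d/dx$, and $\Res$ is the coefficient of $x^{-1}$ in a Laurent polynomial.

We identify the sections of $\sO(j)=\sO_{\bP^1}(j)$ with $\bK[x]$ on $U_0$ and with $R_j=x^j\bK[x^{-1}]$ on $U_1$. Its global sections form the space $S_j=\bK[x]\cap R_j$, which is zero for $j<0$. For a Laurent polynomial $\varphi$,
\begin{gather}
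\varphi\in\bK[x]+R_{-j-2}\iff\Res(\varphi S_j)=0,\label{Eq:serre}\\
\varphi\in R_j\ \Longrightarrow\ \varphi'-j\varphi/x\in R_{j-2}.\label{Eq:der}
\end{gather}

\begin{defi}
A \emph{ribbon} of genus $g\ge2$ is a scheme $X$ with $X_{red}=\bP^1$ whose nilradical has square zero and is isomorphic to $\sO(-g-1)$. The \emph{degree} of a line bundle $\sM$ on $X$ is $\chi(\sM)+g-1$. It equals $2n$ if $\sM|_{\bP^1}\cong\sO(n)$.
\end{defi}

To functionals $e\in S_{g-3}^*$ and $b\in S_{g-1}^*$ we associate
\[
E=\sum_{k=0}^{g-3}e_kx^{-k-1},\qquad B=\sum_{k=0}^{g-1}b_kx^{-k-1},\qquad D\varphi=E\varphi'+B\varphi,
\]
where $e_k=e(x^k)$ and $b_k=b(x^k)$. Thus $e(\eta)=\Res(E\eta)$ for $\eta\in S_{g-3}$, and likewise for $b$. We set $e_k=0$ for the other values of $k$.

\begin{fact}[{\cite{BE}, \cite{C}}]\label{Fact:glue}
Let $\varepsilon^2=0$.
\begin{enumerate}
\item Every ribbon of genus $g$ is isomorphic to some $X_e$, which is obtained from the rings $R_0\oplus\varepsilon R_{-g-1}$ on $U_1$ and $\bK[x]\oplus\varepsilon\bK[x]$ on $U_0$ by the gluing $\varphi+\varepsilon\psi\mapsto\varphi+\varepsilon(\psi+E\varphi')$. The functional $e$ is the class of the ribbon in $H^1(T_{\bP^1}(-g-1))=S_{g-3}^*$. In particular, rescaling $e$ or changing the coordinate on $\bP^1$ does not change $X_e$ up to isomorphism.
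\item The line bundles of degree $2n$ on $X_e$ are parametrized by $b\in S_{g-1}^*$. The bundle $\sM_b$ is obtained from $R_n\oplus\varepsilon R_{n-g-1}$ and $\bK[x]\oplus\varepsilon\bK[x]$ by the gluing $\varphi+\varepsilon\psi\mapsto\varphi+\varepsilon(\psi+D\varphi)$.
\end{enumerate}
\end{fact}

A \emph{general} ribbon is $X_e$ for $e$ in a dense open subset of $S_{g-3}^*$.

\subsection{The Clifford index}
For $\delta\in S_j$, let $\delta e\in S_{g-3-j}^*$ be the functional $\eta\mapsto e(\delta\eta)$. If $\delta\ne0$, this is the class of the blow up of $X_e$ along the divisor of $\delta$ on $\bP^1$, which has genus $g-j$ (cf.\ \cite[\S1]{BE}).

\begin{defi}
The \emph{Clifford index} $c=c(e)$ of $X_e$ is the least $j$ such that $\delta e=0$ for some non-zero $\delta\in S_j$.
\end{defi}

\begin{fact}[{\cite[\S2]{BE}, \cite[\S1.3]{IK}}]\label{Fact:secant}
The set $\{e\mid c(e)\le j\}$ is a closed irreducible cone of dimension $\min\{2j,g-2\}$. Hence $c(e)\le\lfloor(g-1)/2\rfloor$, with equality for general $e$. If $g$ is odd, equality fails exactly on an irreducible hypersurface.
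\end{fact}

Let $\sF=\sF_e$ be the extension of $\sO(g-1)$ by $\sO$ defined by $e$. A local section of $\sF(j)$ is written as a pair $(y_0,\omega)\in\bK[x]^2$ on $U_0$ and as a pair $(y_1,\omega)\in R_j\oplus R_{j+g-1}$ on $U_1$, with
\begin{equation}\label{Eq:F}
y_0-y_1=E\omega.
\end{equation}

\begin{lemma}\label{Lem:split}
$\sF\cong\sO(c)\oplus\sO(g-1-c)$.
\end{lemma}
\begin{proof}
For $j\ge1$, \eqref{Eq:serre} identifies $H^0(\sF(-j))$ with $\{\omega\in S_{g-1-j}\mid\omega e=0\}$. So the largest summand of $\sF$ has degree $g-1-c$, while $\deg\sF=g-1$.
\end{proof}

\subsection{Cohomology of line bundles}\label{SubSecCoh}
Let $\sM=\sM_b$ have degree $2n$ and put $m=g-1-n$. There is an exact sequence
\begin{equation}\label{Eq:seq}
0\to\sO(-m-2)\to\sM\to\sO(n)\to0.
\end{equation}
If $n<0$ then $h^0(\sM)=0$, and if $m<0$ then $h^1(\sM)=0$. Nothing has to be proved in these cases, so we assume $n,m\ge0$ from now on.

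The connecting map of \eqref{Eq:seq} is induced by $D$. It amounts to the bilinear form $\theta=\theta(e,b)$ on $S_n\times S_m$ given by
\[
\theta(s,t)=\Res(t\,Ds)=\Res(s\,D^\dagger t),\qquad\text{where } D^\dagger t=-(Et)'+Bt.
\]
Its matrix, which gives the determinantal description of \cite{C}, is
\begin{equation}\label{Eq:matrix}
\theta(x^i,x^j)=i\,e_{i+j-1}+b_{i+j},\qquad 0\le i\le n,\quad 0\le j\le m.
\end{equation}
Let $V\subset S_n$ and $W\subset S_m$ be the left and right kernels of $\theta$. By \eqref{Eq:seq} and Serre duality, restriction to $\bP^1$ identifies $H^0(\sM)$ with $V$ and $H^0(\omega_X\otimes\sM^{-1})$ with $W$. It also identifies $H^0(\omega_X)$ with $S_{g-1}$.

By \eqref{Eq:serre}, for $s\in V$ and $t\in W$ there are unique decompositions
\begin{equation}\label{Eq:sigmatau}
Ds=\sigma_0-\sigma_1,\qquad D^\dagger t=\tau_0-\tau_1,
\end{equation}
with $\sigma_0,\tau_0\in\bK[x]$, $\sigma_1\in R_{-m-2}$ and $\tau_1\in R_{-n-2}$. Conversely, any $s\in S_n$ admitting such a decomposition lies in $V$.

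\subsection{Brill--Noether loci}
A \emph{generalized line bundle} on $X$ is a pure sheaf which is generically invertible. By \cite[Theorem 1.1]{EG}, it is the direct image of a line bundle on the blow up of $X$ along a unique divisor of $\bP^1$. The degree of this divisor is its \emph{index}. Its \emph{degree} is again $\chi+g-1$.

\begin{defi}
For even $d$, let $J^d(X_e)$ be the affine space of line bundles of degree $d$. For odd $d$, let $J^d(X_e)$ be the variety of generalized line bundles of degree $d$ and index one, i.e.\ the relative Picard scheme in degree $d-1$ of the blow ups $X_{\delta e}$, with $[\delta]\in\bP(S_1)$. In both cases it is smooth of dimension $g$. The \emph{Brill--Noether locus} $W^r_d(X_e)\subset J^d(X_e)$ is the determinantal subscheme where $h^0\ge r+1$.
\end{defi}

\begin{rmk}\label{Rmk:glb}
A restriction on the index is necessary. A ribbon has a blow up of class $0$ along a divisor of degree $c$, and this blow up retracts to $\bP^1$. Pulling back $\sO(2)$ gives a generalized line bundle of degree $c+4$ with three sections. For $g\ge10$ its Brill--Noether number $3c+6-2g$ is negative.
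\end{rmk}

\section{The Petri map}\label{SecPetri}
The aim here is Theorem \ref{TeorA}. We keep the notation of \S\ref{SubSecCoh}.

Write a tensor $\sum s_i\otimes t_i\in V\otimes W$ by means of the column $s=(s_i)$ and the row $t=(t_i)$, and apply \eqref{Eq:sigmatau} entry by entry. The \emph{Petri map} and the \emph{Gaussian map} are
\begin{align*}
\mu_0&:V\otimes W\to S_{g-1}, &\textstyle\sum s_i\otimes t_i&\mapsto ts,\\
\mu_1&:\ker\mu_0\to S_{g-3}, &\textstyle\sum s_i\otimes t_i&\mapsto ts'.
\end{align*}
The second one takes values in $S_{g-3}$ by \eqref{Eq:der}, since $ts'=t(s'-ns/x)$ when $ts=0$.

\begin{lemma}\label{Lem:Y}
Let $s\in V$ and $t\in W$, and write $Est=y_0-y_1$ with $y_0\in\bK[x]$ and $y_1\in R_0$. Then $y_a'=\sigma_at-s\tau_a$.
\end{lemma}
\begin{proof}
We have $(Est)'=(Ds)t-s(D^\dagger t)$. Hence $y_a'-\sigma_at+s\tau_a$ does not depend on $a$, and so it lies in $\bK[x]\cap R_{-2}=0$.
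\end{proof}

\begin{thm}\label{Thm:inj}
If $2c\ge g-4$, then $\mu_1$ is injective.
\end{thm}
\begin{proof}
Let the entries of the column $s$ be a basis of $V$, with $p=\dim V\ge1$. Let $t\in W^p$ be a row with
\[
ts=0,\qquad ts'=0,\qquad\text{and hence}\qquad t's=0.
\]
We have to show that $t=0$.

\emph{Step 1: two matrices.} The equations above give $t\,Ds=0$ and $(D^\dagger t)s=0$. So $t\sigma_a$ and $\tau_as$ do not depend on $a$, and they lie in $\bK[x]\cap R_{-2}$. That is,
\begin{equation}\label{Eq:orth}
t\sigma_a=0,\qquad\tau_as=0.
\end{equation}
Write the $p\times p$ matrix $Est$ as $Y_0-Y_1$, where $Y_0$ has entries in $\bK[x]$ and $Y_1$ has entries in $R_0$. By Lemma \ref{Lem:Y} and \eqref{Eq:orth},
\begin{equation}\label{Eq:Yprime}
Y_a'=\sigma_at-s\tau_a,\qquad Y_a's=0.
\end{equation}
Since $t$ kills $s$ and $\sigma_1$, we have $Y_0s=Y_1s$ and $Y_0\sigma_1=Y_1\sigma_1$. The first equality shows that $Y_0s$ has entries in $S_n$. The second one and \eqref{Eq:Yprime} give
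\begin{equation}\label{Eq:DY}
D(Y_0s)=EY_0's+Y_0\,Ds=Y_0\sigma_0-Y_1\sigma_1.
\end{equation}
This is a decomposition as in \eqref{Eq:sigmatau}, so the entries of $Y_0s$ lie in $V$. Therefore $Y_0s=Cs$ for a constant matrix $C$.

Subtracting $C$ from both $Y_0$ and $Y_1$, we may assume that $Y_as=0$. Then $Y_as'=-Y_a's=0$, and \eqref{Eq:DY} shows that $Y_0\sigma_0=Y_1\sigma_1$ has entries in $\bK[x]\cap R_{-m-2}=0$. In summary,
\begin{equation}\label{Eq:kill}
\text{both $t$ and $Y_a$ kill $s$, $s'$ and $\sigma_a$.}
\end{equation}

\emph{Step 2: a subbundle.} Let $\sN\subset\sO^p$ be the sheaf defined on $U_a$ by the equations $tv=0$ and $Y_av=0$. The two definitions agree on the overlap, because $Y_0-Y_1=Est$. The quotient $\sO^p/\sN$ is torsion-free, and $\sN$ contains the image of $s:\sO(-n)\to\sO^p$.

The sheaf $\sG=\sN/\sO(-n)$ is a direct sum of a torsion sheaf and of line bundles. Put $\nu=c+2-n$, and let $\sK\subset\sG$ be the sum of the torsion and of the summands of degree at least $\nu$. Then
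\begin{enumerate}
\item[(a)] $\sG/\sK$ is a direct sum of line bundles of degree less than $\nu$;
\item[(b)] $\sK$ has no non-zero map to a line bundle of degree less than $\nu$.
\end{enumerate}
Let $\sW\subset\sN$ be the preimage of $\sK$. By (a), it is a subbundle of $\sO^p$.

\emph{Step 3: $s'$ is a section of $\sW$ on $U_0$.} Define $\sF(2-n)\to\sG$ by
\[
(y_0,\omega)\mapsto y_0s'-\omega\sigma_0\ \text{ on }U_0,\qquad
(y_1,\omega)\mapsto y_1(s'-ns/x)-\omega\sigma_1\ \text{ on }U_1.
\]
On $U_1$ we have $y_1\in R_{2-n}$ and $\omega\in R_{m+2}$, so the second vector has entries in $R_0$. Both vectors are sections of $\sN$ by \eqref{Eq:kill}. By \eqref{Eq:F} and \eqref{Eq:sigmatau}, their difference on the overlap is $(ny_1/x-B\omega)s$. So the map is well defined.

By Lemma \ref{Lem:split}, both summands of $\sF(2-n)$ have degree at least $\nu$. By (a), the image of the map lies in $\sK$. On $U_0$ it contains the class of $s'$, which is the image of $(1,0)$.

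\emph{Step 4: derivatives of sections of $\sW$ on $U_0$ lie in $\sN$.} Define $\Lambda:\sN\to\sF(-n-2)$ by
\[
\Lambda(v)=(\tau_av,\,-t'v).
\]
Since $tv=0$, we have $\tau_0v-\tau_1v=(D^\dagger t)v=-Et'v$, which is \eqref{Eq:F}. On $U_1$ we have $\tau_1v\in R_{-n-2}$ and $t'v=(t'-mt/x)v\in R_{m-2}$. Thus $\Lambda$ is well defined. It kills $s$ by \eqref{Eq:orth}, so it factors through $\sG$.

The summands of $\sF(-n-2)$ have degree at most $g-3-c-n$, and this is less than $\nu$ precisely because $2c\ge g-4$. By (b), $\Lambda$ vanishes on $\sW$. For a section $v$ of $\sW$ on $U_0$, we deduce from \eqref{Eq:Yprime} that
\[
tv'=-t'v=0,\qquad Y_0v'=-Y_0'v=s(\tau_0v)-\sigma_0(tv)=0.
\]

\emph{Step 5: conclusion.} Differentiation induces an $\sO$-linear map $\sW\to(\sO^p/\sW)(-2)$. By Step 4 it takes values in $(\sN/\sW)(-2)$, and by Step 3 it vanishes on $\sO(-n)$. Checking these assertions on $U_0$ is enough, since $\sO^p/\sN$ and $\sO^p/\sW$ are torsion-free. The map therefore comes from a map $\sK\to(\sG/\sK)(-2)$, which is zero by (a) and (b).

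So $\sW$ is stable under differentiation. In other words, its classifying map from $\bP^1$ to a Grassmannian has zero differential, and in characteristic zero this makes it constant. Thus $\sW=Z\otimes\sO$ for a subspace $Z\subset\bK^p$. As $\sW$ contains the image of $s$, whose entries are linearly independent, $Z=\bK^p$. Hence $\sN=\sO^p$ and $t=0$.
\end{proof}

\begin{rmk}
The bound cannot be lowered to $2c\ge g-5$. For $g=5$, $n=2$ and $e=b=0$, the tensor $x^2\otimes1-2x\otimes x+1\otimes x^2$ is killed by both $\mu_0$ and $\mu_1$.
\end{rmk}

\section{Ribbons of maximal Clifford index}\label{SecMax}
Theorem \ref{Thm:inj} implies at once that $h^0h^1\le2g-2$. In order to reach the bound $g$, we show that the kernel and the image of the Petri map are orthogonal under a suitable pairing.

\begin{thm}\label{Thm:max}
If $c=\lfloor(g-1)/2\rfloor$, then $h^0(\sM)\,h^1(\sM)\le g$ for every line bundle $\sM$ on $X_e$.
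\end{thm}
\begin{proof}
For $u=(y_a,\omega)\in H^0(\sF)$ and $w=(z_a,\eta)\in H^0(\sF(-2))$, put
\[
\langle u,w\rangle=e(u\wedge w),\qquad\text{where } u\wedge w=y_a\eta-\omega z_a\in S_{g-3}.
\]
The projection $H^0(\sF)\to S_{g-1}$ is surjective, with kernel spanned by $(1,0)$. Since $\langle(1,0),w\rangle=\Res(z_0-z_1)=0$, the pairing defines a map
\[
\iota:H^0(\sF(-2))\to S_{g-1}^*.
\]

This map is injective. Indeed, $\sF\cong\sO(c)\oplus\sO(\bar c)$ with $c\le\bar c\le c+1$. An element of $\ker\iota$ is then a pair $(\alpha,\beta)\in S_{c-2}\oplus S_{\bar c-2}$ with $e(\alpha S_{\bar c})=e(\beta S_c)=0$, i.e.\ with $\alpha e=0$ and $\beta e=0$. Since $\bar c-2<c$, the definition of $c$ gives $\alpha=\beta=0$.

Now take a tensor in $\ker\mu_0$, given by a column $s$ and a row $t$. Since $t\sigma_0-t\sigma_1=t\,Ds=Ets'$, it defines a section
\[
w=(t\sigma_a,\,ts')\in H^0(\sF(-2)).
\]
By Theorem \ref{Thm:inj}, this embeds $\ker\mu_0$ in $H^0(\sF(-2))$. We claim that $\iota(w)$ vanishes on $\im\mu_0$. The claim gives $\dim\ker\mu_0\le g-\dim\im\mu_0$, which is the assertion.

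Let $\omega=s_*t_*$, with $s_*\in V$ and $t_*\in W$. As in Lemma \ref{Lem:Y}, write $E\omega=y_0-y_1$ and $Est_*=\mathbf y_0-\mathbf y_1$, where the $\mathbf y_a$ are columns. The column $\mathbf v=s_*\mathbf y_a-y_as$ and the scalar $t\mathbf y_a$ do not depend on $a$. So $\mathbf v$ has entries in $S_n$, and $t\mathbf y_0\in S_m$. Moreover, $t\mathbf y_0'=t_*\,t\sigma_0$ by Lemma \ref{Lem:Y}. Since the entries of $t$ lie in $W$ and $ts=0$,
\begin{align*}
0=\Res(t\,D\mathbf v)
&=\Res\big((t\mathbf y_0)\,Ds_*+Es_*\,t\mathbf y_0'-y_0\,Ets'\big)\\
&=\theta(s_*,t\mathbf y_0)-e\big(y_0\,ts'-\omega\,t\sigma_0\big).
\end{align*}
The first term vanishes because $s_*\in V$. Hence $\iota(w)(\omega)=0$, as claimed.
\end{proof}

\begin{cor}
Let $T$ be any Toeplitz matrix of size $n+1\ge2$. Then the kernel of $T+\operatorname{diag}(0,1,\dotsc,n)$ has dimension at most $\sqrt{2n+1}$.
\end{cor}
\begin{proof}
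Take $g=2n+1$, $e_{n-1}=1$ and $e_k=0$ otherwise, so that $c=n$. After reversing the order of the columns, the matrices \eqref{Eq:matrix} are exactly those of the statement.
\end{proof}

\section{The Brill--Noether loci of a general ribbon}\label{SecLoci}
It remains to prove Theorem \ref{TeorC}. We deal first with the local structure of $W^r_d$ and then with its non-emptiness. Throughout the section
\[
p=r+1\ge1,\qquad q=g-d+r\ge1,\qquad\text{so that}\qquad\rho=g-pq.
\]

\subsection{Local geometry: dimension and singularities}
The bilinear forms on $S_n\times S_m$ of a given rank constitute a smooth variety. Its normal space at a form with kernels $V$ and $W$ is $(V\otimes W)^*$, via restriction. We say that a family of forms parametrized by a smooth variety is \emph{transverse} if, at every point, its differential surjects onto this normal space.

\begin{fact}[cf.\ {\cite[Chapter II, \S2]{ACGH}}]\label{Fact:det}
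Let $p-q=n-m$. In a transverse family, the determinantal scheme where $\dim V\ge p$ is empty or of pure codimension $pq$. It is singular exactly where $\dim V>p$.
\end{fact}

\begin{lemma}\label{Lem:transv}
The family $(e,b)\mapsto\theta(e,b)$ is transverse on the open set where $2c(e)\ge g-4$. For fixed $e$, the family $b\mapsto\theta(e,b)$ is transverse if and only if $\mu_0$ is injective for every $b$.
\end{lemma}
\begin{proof}
The form $\theta$ is linear in $(e,b)$. A tangent vector $(\dot e,\dot b)$ acts on a tensor of $V\otimes W$ by $\Res(\dot E\,ts')+\dot b(ts)$. So the tensors killed by all $\dot b$ form $\ker\mu_0$, and those killed by all $(\dot e,\dot b)$ form $\ker\mu_1$. Now apply Theorem \ref{Thm:inj}.
\end{proof}

\begin{thm}\label{Thm:local}
On a general ribbon of genus $g\ge3$, the scheme $W^r_d$ is empty or of pure dimension $\rho$, and its singular locus is $W^{r+1}_d$. In particular, it is empty if $\rho<0$. The Petri map of every line bundle is injective.
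\end{thm}
\begin{proof}
Only finitely many degrees $d$ are involved, so we can fix one. Let $T\subset S_{g-3}^*$ be the open set of ribbons of maximal Clifford index. For $e\in T$, we have $2c(e)\ge g-2$.

If $d$ is even, Lemma \ref{Lem:transv} shows that $\theta$ is transverse on $T\times S_{g-1}^*$.

If $d$ is odd, cover $\bP(S_1)$ by two affine lines $A\subset S_1\setminus\{0\}$. Over each of them, the loci $W^r_d$ are defined by the family $\theta(\delta e,b)$, where $(e,\delta,b)\in T\times A\times S_{g-2}^*$. The map $(e,\delta,b)\mapsto(\delta e,b)$ is smooth, because $e\mapsto\delta e$ is a linear surjection. Moreover, $c(\delta e)\ge c(e)-1$ by definition, so that $2c(\delta e)\ge g-4$. By Lemma \ref{Lem:transv} in genus $g-1$, this family is transverse too.

In both cases the strata of constant rank are smooth. By generic smoothness, they are smooth over a dense open subset of $T$. For $e$ in that subset, the tangent space to a stratum and the tangent space to the fibre over $e$ span the whole tangent space. Hence the family stays transverse after restriction to the fibre. The statement follows from Fact \ref{Fact:det} and Lemma \ref{Lem:transv}.
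\end{proof}

\subsection{Global geometry: existence}
\begin{thm}\label{Thm:exist}
If $\rho\ge0$, then $W^r_d$ is non-empty on a general ribbon of genus $g\ge3$.
\end{thm}

We keep $p$ and $q$ fixed and let the genus vary. Let $\Sigma_g\subset S_{g-3}^*$ be the constructible cone of those $e$ such that $X_e$ has a line bundle with $\chi=p-q$ and $h^0\ge p$. By Serre duality, it is unchanged if $p$ and $q$ are exchanged. Put
\[
g_0=\begin{cases}pq&\text{if $p$ or $q$ is odd,}\\ pq-1&\text{if $p$ and $q$ are even.}\end{cases}
\]
In both cases $g_0\equiv p+q+1\pmod2$. The theorem is a consequence of the next two lemmata, which are proved afterwards.

\begin{lemma}\label{Lem:base}
Let $p,q\ge2$. If $p$ or $q$ is odd, then $\Sigma_{g_0}$ is dense. If both are even, then $\Sigma_{g_0}$ contains a dense open subcone $H^\circ$ of the hypersurface $H=\{c\le(g_0-3)/2\}$, and $c=(g_0-3)/2$ on $H^\circ$.
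\end{lemma}

\begin{lemma}\label{Lem:step}
Let $\tilde e\in S_{g-1}^*$ and $0\ne\delta\in S_1$, and put $e=\delta^2\tilde e$. If $e\in\Sigma_g$ and $2c(e)\ge g-4$, then $\tilde e$ lies in the closure of $\Sigma_{g+2}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Thm:exist}]
We start with an observation about the case where $p$ and $q$ are even.
\begin{enumerate}
\item[$(*)$] For $j=1,2$ and a general class $e$ of genus $g_0+j$, there is a non-zero $\delta\in S_1$ with $\delta^je\in H^\circ$.
\end{enumerate}
Indeed, the equation of $H$ evaluated at $\delta^je$ is homogeneous of positive degree in $\delta$, so it has a zero in $\bP(S_1)$. On the other hand, $e\mapsto\delta^je$ is a linear surjection. So the pairs $(e,[\delta])$ with $\delta^je\in H\setminus H^\circ$ have codimension at least $2$, and none of them lies over a general $e$.

Let $d$ be even, so that $g\equiv g_0\pmod 2$ and $g\ge pq$. We must show that $\Sigma_g$ is dense. If $p=1$, then $d=g-q\ge0$ and the bundle $\sM_0$ has the section $1$ on every ribbon. The case $q=1$ is dual to this one.

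So let $p,q\ge2$. If $p$ or $q$ is odd, $\Sigma_{g_0}$ is dense by Lemma \ref{Lem:base}. If both are even, $\Sigma_{g_0+2}$ is dense by $(*)$ with $j=2$ and Lemma \ref{Lem:step}. This covers the least possible genus. Finally, if $\Sigma_g$ is dense then so is $\Sigma_{g+2}$, by Lemma \ref{Lem:step}, because $\delta^2\tilde e$ is general when $\delta$ is fixed and $\tilde e$ is general.

Now let $d$ be odd. For a general $e$, we need a non-zero $\delta\in S_1$ with $\delta e\in\Sigma_{g-1}$. If $pq\le g-1$, then $\Sigma_{g-1}$ is dense by the even case, and any fixed $\delta$ will do. If $pq=g$, then $pq\equiv p+q\pmod2$. So $p$ and $q$ are even and $g=g_0+1$, and we conclude by $(*)$ with $j=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem:step}]
After a change of coordinate we can assume that $\delta=1$, whose divisor is $\infty$. Then $e_k=\tilde e_k$ for $0\le k\le g-3$. Consider the matrix \eqref{Eq:matrix} of $\theta(\tilde e,\tilde b)$ on $S_{n+1}\times S_{m+1}$, where $n+m=g-1$ and $n-m=p-q$. It has the form
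\[
\begin{pmatrix}\theta(e,b)&u\\ v&\tilde b_{g+1}\end{pmatrix},
\]
where $b_k=\tilde b_k$ for $k\le g-2$ and $b_{g-1}=\tilde b_{g-1}+n\tilde e_{g-2}$. The column $u$ and the row $v$ do not involve $\tilde b_{g+1}$. If $\tilde b_{g+1}=1/\lambda$, the kernels of this matrix have the same dimensions as those of
\[
\theta(e,b)-\lambda uv.
\]

The last expression is a regular family in $(\tilde e,\tilde b_0,\dotsc,\tilde b_g,\lambda)$, also for $\lambda=0$. By hypothesis, over the given $\tilde e$ there is a point with $\lambda=0$ where the left kernel has dimension at least $p$. By Lemma \ref{Lem:transv}, the restriction of the family to $\lambda=0$ is transverse at this point. So the stratum of constant rank through it is smooth over the $\lambda$-line there. The point is therefore a limit of points of the same stratum with $\lambda\ne0$, and these lie over $\Sigma_{g+2}$.
\end{proof}

For the last proof we use an induction along a chain of Schubert varieties. This device is well known for the ordinary Wronski map (see, e.g., \cite{ErG}).

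\begin{proof}[Proof of Lemma \ref{Lem:base}]
By symmetry, we can assume that either $p$ is odd or both $p$ and $q$ are even. Put
\[
N_1=\Big\lceil\frac{p+q}2\Big\rceil-1,\quad N_2=\Big\lfloor\frac{p+q}2\Big\rfloor-1,\quad
k_1=\Big\lceil\frac{p-1}2\Big\rceil,\quad k_2=\Big\lfloor\frac{p-1}2\Big\rfloor,
\]
and
\[
n=\sum_{i=1}^2k_i(N_i-k_i+1),\qquad m=n+q-p,\qquad d_i=n+N_i-2k_i.
\]
Substitution gives $d_1+d_2=n+m=g_0-1$. It also gives $|d_1-d_2|\le1$ if $p$ is odd, and $d_2-d_1=2$ if $p$ is even.

Given $p$ vectors $(u_i,v_i)$ in $Q=S_{N_1}\oplus S_{N_2}$, form the rows $u=(u_i)$ and $v=(v_i)$. Let $M$ be the $(p-1)\times p$ matrix whose rows are the derivatives $u^{(i)}$, for $0\le i<k_1$, and $v^{(j)}$, for $0\le j<k_2$. It is the expression on $U_0$ of the evaluation map
\[
\sO^p\to\sJ=\mathscr P^{k_1-1}(\sO(N_1))\oplus\mathscr P^{k_2-1}(\sO(N_2))
\]
to a sum of bundles of principal parts, where $\mathscr P^{-1}=0$. Since $\det\sJ=\sO(n)$, the signed maximal minors of $M$ form a column $s$ with entries in $S_n$, and $Ms=0$. In the same way, the determinants
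\[
F=u^{(k_1)}s,\qquad G=v^{(k_2)}s
\]
lie in $S_{d_1}$ and $S_{d_2}$. They define a linear map $\operatorname{Wr}:\bigwedge^pQ\to S_{d_1}\oplus S_{d_2}$, whose target has dimension $g_0+1$.

\emph{Step 1: from Wronskians to line bundles.} Suppose that $F$ and $G$ have no common zero on $\bP^1$. Let $e\in S_{g_0-3}^*$ be the class of the Koszul extension
\[
0\to\sO\xrightarrow{(F,G)}\sO(d_1)\oplus\sO(d_2)\to\sO(g_0-1)\to0.
\]
Then $e$ vanishes on $FS_{d_2-2}+GS_{d_1-2}$, and $c(e)=\min\{d_1,d_2\}$ by Lemma \ref{Lem:split}. We claim that $e\in\Sigma_{g_0}$.

The hypothesis implies that the evaluation map is surjective, with kernel $s:\sO(-n)\to\sO^p$. So a row $t$ with entries in $S_m$ and $ts=0$ factors through a map $\sJ\to\sO(m)$. This means that
\begin{equation}\label{Eq:t}
t=\sum_{i<k_1}\alpha_iu^{(i)}+\sum_{j<k_2}\beta_jv^{(j)}
\end{equation}
with polynomial coefficients. The top coefficient $\alpha=\alpha_{k_1-1}$ is the restriction of that map to $\sO(N_1)\otimes\omega_{\bP^1}^{k_1-1}\subset\sJ$, so $\alpha\in S_{d_2-2}$. Likewise $\beta=\beta_{k_2-1}\in S_{d_1-2}$, where we put $\beta=0$ if $k_2=0$. Therefore
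\begin{equation}\label{Eq:syz}
ts'=-t's=-\alpha F-\beta G,
\end{equation}
and $e(ts')=0$. Consequently, the rule $b(ts)=-\Res(E\,ts')$, for arbitrary rows $t$ with entries in $S_m$, defines a linear functional on a subspace of $S_{g_0-1}$. Extend it to $S_{g_0-1}$. The entries of $s$ then lie in the left kernel of $\theta(e,b)$.

It remains to see that they are linearly independent. Let $t$ be a constant row with $ts=0$. By \eqref{Eq:syz}, $\alpha F+\beta G=0$. Since $F$ and $G$ are coprime binary forms of degrees $d_1$ and $d_2$, this forces $\alpha=\beta=0$. The rows of $M$ are independent, so differentiating \eqref{Eq:t} gives $\alpha_{i-1}=-\alpha_i'$ and $\beta_{j-1}=-\beta_j'$. Hence $t=0$, which proves the claim.

By Lemma \ref{Lem:split}, every $e$ with $c(e)=\min\{d_1,d_2\}$ is, up to a scalar, the class of such a Koszul extension for some coprime pair. In view of Fact \ref{Fact:secant}, the lemma will follow if the decomposable vectors of $\bigwedge^pQ$ have dense image under $\operatorname{Wr}$.

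\emph{Step 2: Wronskians of monomials.} Let $z_0,\dotsc,z_{p+q-1}$ be the basis of $Q$ given by $z_{2i}=(x^i,0)$ and $z_{2i+1}=(0,x^i)$. For a partition $\lambda$ contained in the rectangle with $p$ rows and $q$ columns, let $z_\lambda$ be the wedge product of the $z_i$ with
\[
i\in I_\lambda=\{\lambda_j+p-j\mid1\le j\le p\}.
\]
Call $\lambda$ \emph{admissible} if $I_\lambda$ has $k_1$ or $k_1+1$ even elements. The empty partition is admissible. If $\lambda$ is not admissible, then $\operatorname{Wr}(z_\lambda)=0$. If it is admissible, one of $F$ and $G$ is zero, and the other is, up to sign, a product of two Wronskians of distinct monomials, hence a non-zero monomial.

Let $f_{2j}$ be $x^j$, placed in the same component as $\operatorname{Wr}(z_\emptyset)$, and let $f_{2j+1}$ be $x^j$, placed in the other component. Comparing exponents, we find that
\[
\operatorname{Wr}(z_\lambda)=\gamma_\lambda f_{|\lambda|},\qquad\text{with $\gamma_\lambda\ne0$ exactly when $\lambda$ is admissible.}
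\]

Let $\Omega_\lambda$ be the affine cone over the Schubert variety of $\lambda$, i.e.\ the set of decomposable vectors in the span of the $z_\kappa$ with $\kappa\subset\lambda$. It is irreducible, and $\operatorname{Wr}(\Omega_\lambda)\subset\langle f_0,\dotsc,f_{|\lambda|}\rangle$. Suppose that $\emptyset=\lambda^0\subset\lambda^1\subset\dotsb\subset\lambda^l$ are admissible partitions with $|\lambda^j|=j$. Then
\begin{equation}\label{Eq:chain}
\overline{\operatorname{Wr}(\Omega_{\lambda^j})}=\langle f_0,\dotsc,f_j\rangle\qquad\text{for }0\le j\le l.
\end{equation}
Indeed, by induction the left hand side is an irreducible closed subset of the right hand side which contains both the hyperplane $\langle f_0,\dotsc,f_{j-1}\rangle$ and $f_j$.

\emph{Step 3: a long admissible chain.} Adding the box $(i,j)$ to $\lambda$ increases by one the element $p-i+j-1$ of $I_\lambda$. If the parity of $i+j$ alternates along a chain starting from $\emptyset$, the number of even elements of $I_\lambda$ alternates between $k_1$ and $k_1+1$. Such a chain is therefore admissible.

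If $p$ is odd, fill the rectangle column by column. This gives an admissible chain with $l=pq=g_0$, and \eqref{Eq:chain} is the required density.

If $p$ and $q$ are even, first fill the rectangle with $p-1$ rows and $q-1$ columns, column by column. Then add the boxes $(1,q),\dotsc,(p-2,q)$, and finally $(p,1),\dotsc,(p,q-1)$. This gives an admissible chain with $l=pq-2=g_0-1$. By \eqref{Eq:chain}, the closure of the image of all decomposable vectors contains the hyperplane $\langle f_0,\dotsc,f_{pq-2}\rangle$ of $S_{d_1}\oplus S_{d_2}$. It also contains $f_{pq}$, because the full rectangle is admissible. Being irreducible, it is the whole space.
\end{proof}

\begin{rmk}
Let $g\equiv3\pmod4$ and take $p=2$ and $q=(g+1)/2$. By Lemma \ref{Lem:base}, a general ribbon of Clifford index $(g-3)/2$ has a line bundle with $h^0h^1\ge g+1$. So in these genera the hypothesis of Theorem \ref{Thm:max} cannot be weakened.
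\end{rmk}

\begin{thebibliography}{ACGH}

\bibitem[AC]{AC} E.~Arbarello, M.~Cornalba, \emph{Su una congettura di Petri}, Comment. Math. Helv. \textbf{56} (1981), 1--38.

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~A.~Griffiths, J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Grundlehren Math. Wiss. \textbf{267}, Springer, 1985.

\bibitem[BE]{BE} D.~Bayer, D.~Eisenbud, \emph{Ribbons and their canonical embeddings}, Trans. Amer. Math. Soc. \textbf{347} (1995), 719--756.

\bibitem[C]{C} D.~Chen, \emph{Linear series on ribbons}, Proc. Amer. Math. Soc. \textbf{138} (2010), 3797--3805.

\bibitem[CK]{CK} D.~Chen, J.~L.~Kass, \emph{Moduli of generalized line bundles on a ribbon}, J. Pure Appl. Algebra \textbf{220} (2016), 822--844.

\bibitem[D]{D} A.~Deopurkar, \emph{The canonical syzygy conjecture for ribbons}, Math. Z. \textbf{288} (2018), 1157--1164.

\bibitem[EG]{EG} D.~Eisenbud, M.~Green, \emph{Clifford indices of ribbons}, Trans. Amer. Math. Soc. \textbf{347} (1995), 757--765.

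\bibitem[ErG]{ErG} A.~Eremenko, A.~Gabrielov, \emph{Degrees of real Wronski maps}, Discrete Comput. Geom. \textbf{28} (2002), 331--347.

\bibitem[F]{F} L.-Y.~Fong, \emph{Rational ribbons and deformation of hyperelliptic curves}, J. Algebraic Geom. \textbf{2} (1993), 295--307.

\bibitem[IK]{IK} A.~Iarrobino, V.~Kanev, \emph{Power sums, Gorenstein algebras, and determinantal loci}, Lecture Notes in Math. \textbf{1721}, Springer, 1999.

\bibitem[L]{L} R.~Lazarsfeld, \emph{Brill--Noether--Petri without degenerations}, J. Differential Geom. \textbf{23} (1986), 299--307.

\bibitem[P]{P} G.~Pareschi, \emph{A proof of Lazarsfeld's theorem on curves on K3 surfaces}, J. Algebraic Geom. \textbf{4} (1995), 195--200.

\bibitem[RS]{RS} C.~Raicu, S.~V.~Sam, \emph{Bi-graded Koszul modules, K3 carpets, and Green's conjecture}, Compos. Math. \textbf{158} (2022), 33--56.

\end{thebibliography}

\end{document}
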